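\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A Direct Solution of the Local Lifting Problem for $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H37, 12F10 Primary; 13B05, 14B12 Secondary}

\begin{abstract}
Weaver proved that the dihedral group $D_4$ of order eight is a local Oort group for the prime 2. His proof is an induction on ramification breaks, and it rests on lifting theorems of Pagot, of Green and Matignon, of Brewis and of Pop. We give a short proof that needs neither the induction nor any earlier lifting theorem. Every $D_4$-extension of $k((t))$, for $k$ algebraically closed of characteristic two, is lifted by one pair of Kummer equations, whose coefficients are found by partial fractions and interpolation.
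\end{abstract}

\maketitle

\section{Introduction}

Let $D_4$ be the dihedral group of order eight. Weaver showed in~\cite{Wea17} that the local lifting problem (Problem~\ref{llp}) has an affirmative answer for every $D_4$-extension in characteristic two. The purpose of this paper is to prove his result, which appears below as Theorem~\ref{mainthm}, by writing down a lift and counting its branch points.

\subsection{The Global and Local Lifting Problems}

Let $k$ be an algebraically closed field of characteristic $p>0$, with ring of Witt vectors $W(k)$. The global lifting problem asks whether a smooth proper curve over $k$, together with a faithful action of a finite group, is the special fiber of such a pair over a discrete valuation ring finite over $W(k)$. A group for which this is always so is an \emph{Oort group} for $p$. Completing at a ramification point leads to the following question.

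\begin{problem}[Local Lifting Problem]\label{llp}
Let $L|k((t))$ be a finite Galois extension, and let $B$ be the valuation ring of $L$. Are there a discrete valuation ring $R\supseteq W(k)$, finite over $W(k)$, and a Galois extension $\cB$ of $R[[T]]$ with the same group, such that $\cB\otimes_R k$ is equivariantly isomorphic to $B$ over $k[[t]]$?
\end{problem}

Here a Galois extension of $R[[T]]$ means its integral closure in a Galois extension of its fraction field. When $\cB$ exists, $L|k((t))$ is said to \emph{lift to characteristic zero}. A group is a \emph{local Oort group} for $p$ if, for every $k$, all extensions with that group lift.

By work of Chinburg, Guralnick and Harbater~\cite{CGH11} and of Brewis and Wewers~\cite{BrW09}, the only inertia groups that can be local Oort are the cyclic groups, the dihedral groups of order $2p^n$ and, for $p=2$, the group $A_4$. The cyclic groups were settled by Obus and Wewers~\cite{OW14} and Pop~\cite{Pop14}, and $A_4$ by Obus~\cite{Obu16}. For odd $p$, Bouw and Wewers~\cite{BoW06} treated the dihedral group of order $2p$, and recent preprints of Kalita and Ray~\cite{KR26} and of Hayashi~\cite{Hay26} announce the result for all orders $2p^n$.

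For $p=2$ and the group $D_4$, the only earlier proof known to us is that of~\cite{Wea17}. It computes the ramification breaks of all $D_4$-extensions, sorts the extensions into three types, and gives for each type an equicharacteristic deformation that lowers the breaks. A theorem of Pop (Theorem 6.20 in~\cite{Obu17}) on lifting such deformations then reduces the problem, by induction, to three further theorems. These are Pagot's on $\ZZ/2\ZZ\times\ZZ/2\ZZ$ (see~\cite{Pag24}), Green and Matignon's on $\ZZ/4\ZZ$~\cite{GM98}, and Brewis's on the supersimple $D_4$-extensions~\cite{Bre08}.

\subsection{The Method and Its Sources}

Our lift is the Galois closure of a tower
\[
y^2=\Delta,\qquad z^2=(1-\gamma+\gamma y)\,E,
\]
in which $\gamma$ is a polynomial in $T$, and $\Delta$ and $E$ are rational functions of $T$. The branch points of such a tower are easily counted, and its reduction is given by a single congruence (Lemma~\ref{keylem}). To show that every $D_4$-extension arises as such a reduction, we split the pole of its Artin--Schreier equations into several nearby poles and interpolate at them. Besides standard commutative algebra and valuation theory, we use only the theory of quadratic extensions and the conductor--discriminant formula.

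Several of the ideas come from earlier work. Deforming in characteristic $p$ before lifting is Pop's strategy~\cite{Pop14}. The form of the equations in Section~\ref{eqsec}, and the splitting of their poles by factors $t^2(t-\varpi)^{-2}$, are from~\cite{Wea17}. Brewis~\cite{Bre08} also obtained his lifts as Galois closures of explicit towers of double covers. Pagot's lifts of Klein four extensions~\cite[\S IV]{Pag24} use partial fractions and have branch points in close pairs, as ours do. The factor $E$ is modelled on the lifts of $\ZZ/p^2\ZZ$-extensions in~\cite{GM98}, which draw on the theory of Sekiguchi and Suwa. What we add is one formula that covers all $D_4$-extensions, together with the normal form (Proposition~\ref{normalprop}) that makes it applicable.

\section{Preliminary Background}

From now on $k$ is algebraically closed of characteristic two, and $K=k((t))$. For $x\in K$, we write $\deg x$ for the negative of the valuation of $x$. In any ring we put $\wp(x)=x^2+x$. Nothing in this section is new.

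\subsection{Artin--Schreier Theory}\label{asss}

An \emph{odd polynomial} will mean a $k$-linear combination of $t^{-1},t^{-3},t^{-5},\dots$. We have $k[[t]]\subseteq\wp(K)$, and every element of $K$ is congruent modulo $\wp(K)$ to an odd polynomial. If $f=\deg F$ is positive and odd and $\wp(q)=F$, then $K[q]|K$ is a quadratic extension in which $q$ has valuation $-f$, and its different has exponent $f+1$~\cite[IV, \S2, Exercise 5]{Ser79}. Finally, in any ring of characteristic two, the relation $\wp(q)=F$ gives
\begin{equation}\label{asid}
\wp(xq)=x^2(q+F)+xq=\wp(x)\,q+x^2F .
\end{equation}

\subsection{Degree of the Different}\label{diffss}

Let $R\supseteq W(k)$ be a discrete valuation ring finite over $W(k)$, with uniformizer $\pi$, and let $\cK=\Frac R[[T]]$. Let $v$ be the $\pi$-adic valuation of $\cK$; its residue field is $K$. By \emph{the disc} we mean the set of elements of positive valuation in an algebraic closure of $\Frac R$. The maximal ideals of the Dedekind domain $R[[T]][\pi^{-1}]$ correspond to the Galois orbits in the disc.

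\begin{lem}\label{zerolem}
A rational function of $T$ over $\Frac R$ whose residue at $v$ is $1$ has as many zeros as poles in the disc, counted with multiplicity.
\end{lem}

\begin{proof}
It is the quotient of two polynomials in $R[T]$ with the same non-zero reduction. By Weierstrass preparation, these have equally many roots in the disc.
\end{proof}

For finite separable extensions $N\supseteq M$ of $K$, let $\delta(N|M)$ be the degree over $k$ of the different, or equivalently of the discriminant. For finite extensions $\cN\supseteq\cM$ of $\cK$, define $\delta(\cN|\cM)$ in the same way, using the integral closures of $R[[T]][\pi^{-1}]$ and degrees over $\Frac R$. If $\cN=\cM[\sqrt u]$, then $\delta(\cN|\cM)$ is the number of geometric points of $\cM$ above the disc at which $u$ has odd order.

Let $L|K$ be a $D_4$-extension with quadratic subfields $M$, $M'$ and $M''$, and suppose that $M$ lies in a non-normal quartic subfield $N$. The two-dimensional irreducible representation of $D_4$ is induced from the character of $N|M$, so its Artin conductor has degree $\delta(M|K)+\delta(N|M)$. The conductor--discriminant formula~\cite[VI, \S3]{Ser79} therefore reads
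\begin{equation}\label{cdf}
\delta(L|K)=3\delta(M|K)+\delta(M'|K)+\delta(M''|K)+2\delta(N|M).
\end{equation}
The same formula holds, for the same reason, for $D_4$-extensions of $\cK$.

The next lemma is the different criterion of Kato and of Green and Matignon~\cite[I, 3.4]{GM98}. We include its short proof.

\begin{lem}\label{critlem}
Let $L|K$ and $\cL|\cK$ be Galois extensions of the same finite degree, and suppose that $v$ has an extension to $\cL$ with residue field $L$. Then reduction gives an isomorphism $\Gal(\cL|\cK)\cong\Gal(L|K)$. If moreover $\delta(\cL|\cK)\le\delta(L|K)$, then $L|K$ lifts to characteristic zero.
\end{lem}

\begin{proof}
The residue extension is separable and of full degree, so $v$ is inert in $\cL$. This gives the first claim. The integral closure $\cB$ of $R[[T]]$ in $\cL$ is normal of dimension two, hence Cohen--Macaulay, hence free over $R[[T]]$. Thus $\cB/\pi\cB$ embeds equivariantly in $(\cB/\pi\cB)\otimes_{k[[t]]}K=L$, as an order in the valuation ring $B$ of $L$. The discriminant of $\cB$ reduces to the discriminant of this order, so Weierstrass preparation gives
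\[
\delta(\cL|\cK)=\delta(L|K)+2\dim_k\bigl(B/(\cB/\pi\cB)\bigr).
\]
The hypothesis now forces $\cB/\pi\cB=B$.
\end{proof}

\section{Equations for $D_4$-Extensions in Characteristic Two}\label{eqsec}

We fix a $D_4$-extension $L|K$. All that we need to know about it is contained in the following proposition.

\begin{prop}\label{eqprop}
There exist distinct non-zero odd polynomials $F$ and $G$, of degrees $f\ge g$, an integer $e\ge0$, and $H\in k[t^{-1}]$ of degree at most $f+g+e$, such that
\begin{enumerate}
\item $L$ is the Galois closure of $K[q,r]$, where $\wp(q)=F$ and $\wp(r)=Gq+H$, and
\item $\delta(L|K)=3(f+1)+(g+1)+(d+1)+2(f+2g+2e+1)$, where $d=\deg(F+G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Two of the quadratic subfields of $L$ are fixed fields of Klein four groups. Among these two, choose $M$ with $\delta(M|K)$ maximal, and let $N\supset M$ be a non-normal quartic subfield. Write $M=K[q]$, where $\wp(q)=F$ is an odd polynomial of degree $f$. Applying Subsection~\ref{asss} to $M$, write $N=M[r_0]$, where $\wp(r_0)=G_0q+H_0$ has odd valuation $-m<0$ in $M$, and $G_0,H_0\in K$. Then $\delta(N|M)=m+1$. In $M$, the element $q$ has odd valuation $-f$, while elements of $K^\times$ have even valuation. Hence
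\[
m=f+2\deg G_0>2\deg H_0 .
\]

Let $\wp(s)=G_0$. The conjugates of $r_0$ over $K$ lie in $r_0+\{0,1,s,s+1\}$, and $L=K[q,r_0,s]$. In particular $[K[q,s]:K]=4$. An automorphism that fixes $s$ translates $q$ and $r_0$ by elements that it fixes, so its square is trivial. Thus $K[s]$ is the fixed field of the other Klein four group. Write $G_0=G+\wp(x)$, with $G$ an odd polynomial and $x\in K$. Then $G\ne0,F$, and $g=\deg G\le f$ by the choice of $M$.

Since $g$ is odd, $\deg G_0=\max\{g,2\deg x\}$. Write this number as $g+e$, so that $m=f+2g+2e$. Now (2) follows from~\eqref{cdf}. By~\eqref{asid},
\[
\wp(r_0+xq)=Gq+(H_0+x^2F),
\]
and $\deg(H_0+x^2F)\le f+g+e$. As $k[[t]]\subseteq\wp(K)$, statement (1) holds with $H$ the polar part of $H_0+x^2F$.
\end{proof}

We keep this notation, and write
\[
f=2a+1,\qquad g=2b+1,\qquad d=2c+1 .
\]
Since $g\le f$, we have $\max\{b,c\}=a$.

\section{A Deformation in Characteristic Two}

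Let $\kappa$ be an algebraic closure of $k((\varpi))$. Choose distinct elements $t_0,\dots,t_a$ of $\varpi k[[\varpi]]$ with $t_0=0$, and put
\[
P=\prod_{i=0}^a(t-t_i),\qquad Q=t^{\lceil e/2\rceil}\prod_{i=1}^b(t-t_i),\qquad A=\kappa[t,P^{-1}].
\]
The index $i$ always lies between $0$ and $a$. Poles at $t=\infty$ play no role and will be ignored.

\subsection{Splitting the Poles}

On odd polynomials of degree at most $f$, let $X\mapsto\widetilde X$ be the $k$-linear map given by
\[
t^{-2j-1}\longmapsto t\prod_{i=0}^j(t-t_i)^{-2}.
\]
This defines $\widetilde F$ and $\widetilde G$. We deform $H$ by a separate rule:
\[
\widetilde H=H\,\prod_{i=1}^a\frac{t^2}{(t-t_i)^2}\,\prod_{i=1}^b\frac{t^2}{(t-t_i)^2}.
\]
The elements $\widetilde F$, $\widetilde G$ and $\widetilde H$ lie in $k[[\varpi]][t,P^{-1}]$, and reduce modulo $\varpi$ to $F$, $G$ and $H$.

\begin{lem}\label{simplelem}
If $X$ is an odd polynomial of degree $2m+1\le f$, then $\widetilde X=X_1+\wp(w_X)$, where
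\begin{enumerate}
\item $X_1$ is a $\kappa$-linear combination of the $(t-t_i)^{-1}$ for $0\le i\le m$, with no coefficient zero,
\item $w_X$ is a $\kappa$-linear combination of the $(t-t_i)^{-1}$ for $1\le i\le m$, and
\item the map $X\mapsto X_1$ is additive.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\widetilde X=t\,U(t^2)/\prod_{i=0}^m(t^2-t_i^2)$, where $U$ is a polynomial over $k[[\varpi]]$ of degree at most $m$ whose constant term is a unit. Partial fractions in the variable $t^2$ give
\[
\widetilde X=\sum_{i=0}^m\frac{\rho_i\,t}{(t-t_i)^2},\qquad
\rho_i=\frac{U(t_i^2)}{\prod_{j\le m,\,j\ne i}(t_i-t_j)^2}.
\]
Hence $\widetilde X=X_1+\wp(w_X)$ for
\[
X_1=\sum_{i=0}^m\frac{\rho_i+\sqrt{\rho_it_i}}{t-t_i},\qquad
w_X=\sum_{i=1}^m\frac{\sqrt{\rho_it_i}}{t-t_i}.
\]
The valuation of $\rho_i$ is at most zero, so $\rho_i\ne0,t_i$, and therefore $\rho_i+\sqrt{\rho_it_i}\ne0$. Statement (3) holds because partial fraction coefficients and square roots are both additive.
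\end{proof}

Write $w=w_F$, and
\[
F_1=\sum_{i=0}^a\frac{\alpha_i}{t-t_i},\qquad G_1=\sum_{i=0}^a\frac{\beta_i}{t-t_i}.
\]
Lemma~\ref{simplelem}, applied to $F$, $G$ and $F+G$, shows that
\begin{equation}\label{residues}
\alpha_i\ne0\text{ for all }i,\qquad \beta_i\ne0\text{ exactly when }i\le b,\qquad \beta_i=\alpha_i\text{ for }i>c.
\end{equation}

\subsection{A Normal Form}

Adjoin to $A$ an element $q_1$ with $\wp(q_1)=F_1$. Then $\wp(q_1+w)=\widetilde F$, so the deformation of $Gq+H$ is $\widetilde G\,(q_1+w)+\widetilde H$.

\begin{prop}\label{normalprop}
There exist $\mu,Y\in\kappa[t]$, $\nu\in Q^{-1}\kappa[t]$, $J\in P^{-1}\kappa[t]$ and $\psi\in A[q_1]$ such that
\begin{equation}\label{normal}
\widetilde G\,(q_1+w)+\widetilde H=\theta+\wp(\psi),\quad\text{where}\quad
\theta=\mu^2F_1\,(\mu^2q_1+\nu^2)+Yq_1+J,
\end{equation}
and such that $Y(t_i)=0$ for all $i$, $\mu(t_i)=0$ for $i>b$, and $\mu(t_i)=1$ for $i>c$.
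\end{prop}

\begin{proof}
By interpolation, choose $\mu$ with $\mu(t_i)^4=\beta_i/\alpha_i$ for all $i$. By~\eqref{residues}, $\mu$ takes the stated values, and the poles of $\mu^2F_1$ are simple and are exactly $t_0,\dots,t_b$. Moreover, $G_1+\mu^4F_1$ is a polynomial. Interpolating again, choose $x_0\in\kappa[t]$ such that $Y=G_1+\mu^4F_1+\wp(x_0)$ vanishes at every $t_i$. With $x=x_0+w_G$ we have $\widetilde G=\mu^4F_1+Y+\wp(x)$, and so, by~\eqref{asid},
\[
\widetilde G\,(q_1+w)+\widetilde H=(\mu^4F_1+Y)\,q_1+\wp(xq_1)+H^*,\qquad
H^*=x^2F_1+\widetilde Gw+\widetilde H .
\]
The pole orders of the three terms of $H^*$ are at most the following.
\[
\begin{array}{c|ccc}
 & x^2F_1 & \widetilde Gw & \widetilde H\\ \hline
\text{at } t_0 & 1 & 1 & e+2\\
\text{at } t_1,\dots,t_b & 3 & 3 & 4\\
\text{at } t_{b+1},\dots,t_a & 1 & 1 & 2
\end{array}
\]

We now remove the multiple poles of $H^*$. Given a pole of order $\ell\ge2$ at $t_i$, let $y=\epsilon\,(t-t_i)^{-\lfloor\ell/2\rfloor}$ with $\epsilon\in\kappa$. If $\ell$ is even, add $\wp(y)$. If $\ell$ is odd, then $i\le b$ by the table, and we add $\mu^2F_1\,y^2$. In either case a suitable $\epsilon$ lowers the order of the pole at $t_i$, and the added term has at most simple poles elsewhere. After finitely many steps we reach an element $J$ with at most simple poles.

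Let $\nu$ be the sum of the elements $y$ used for odd $\ell$. Then $H^*\equiv\mu^2F_1\nu^2+J$ modulo $\wp(A)$, which proves~\eqref{normal}. An odd $\ell$ contributes to $\nu$ a pole of order $(\ell-1)/2$, so the table shows that $Q\nu$ is a polynomial.
\end{proof}

The finitely many coefficients that occur in this section lie in a finite extension of $k((\varpi))$, which is again a field of Laurent series over $k$. We replace $\varpi$ by a uniformizer of that field. All of the data are then defined over $k((\varpi))$, the $t_i$ still lie in $\varpi k[[\varpi]]$, and $\widetilde F$, $\widetilde G$ and $\widetilde H$ still reduce to $F$, $G$ and $H$.

\section{Equations in Characteristic Zero}

Let $\lambda=1+\sqrt{-1}$, so that $2\lambda-\lambda^2=2$ and $\lambda^4=-4$. It is a uniformizer of $R_0=W(k)[\lambda]$. Let $\Lambda=R_0[[\varpi]][\varpi^{-1}]$, so that $\Lambda/\lambda\Lambda=k((\varpi))$. A \emph{lift} of an element will mean a preimage under reduction modulo $\lambda$, with $T$ reducing to $t$.

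\subsection{Lifting the Coefficients}

Choose lifts $T_i\in\varpi R_0[[\varpi]]$ of the $t_i$, with $T_0=0$, and lifts $\hat\alpha_i\in\Lambda$ of the $\alpha_i$. Define $\hat P$ and $\hat Q$ by the formulas for $P$ and $Q$, with $T$ and $T_i$ in place of $t$ and $t_i$, and let $\cA=\Lambda[T,\hat P^{-1}]$. Put $T_i'=T_i-4\hat\alpha_i$, and define $\Delta$ and $\Phi$ by
\[
\Delta=\prod_{i=0}^a\frac{T-T_i'}{T-T_i}=1+4\Phi .
\]
Then $\Phi\in\hat P^{-1}\Lambda[T]$ is a lift of $F_1$. Let $\cA[\hat q]$ be the ring obtained by adjoining a root $\hat q$ of $X^2+X-\Phi$. Thus $\hat q$ lifts $q_1$, and $(1+2\hat q)^2=\Delta$.

Choose lifts $\hat\nu\in\hat Q^{-1}\Lambda[T]$ and $\hat J\in\hat P^{-1}\Lambda[T]$ of $\nu$ and $J$. Choose lifts $\hat\mu,\hat Y\in\Lambda[T]$ of $\mu$ and $Y$ such that
\[
\prod_{i>b}(T-T_i)\ \text{ divides }\hat\mu\text{ and }\hat Y,\qquad
\prod_{i>c}(T-T_i')\ \text{ divides }\hat\mu-1\text{ and }\hat Y .
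\]
This is possible: one of the two products is empty because $\max\{b,c\}=a$, and for the other the divisibilities hold modulo $\lambda$ by Proposition~\ref{normalprop}, so we need only lift the quotients.

\subsection{The Kummer Generator}

Define
\begin{gather*}
\gamma=\lambda\hat\mu-\tfrac{\lambda^2}{2}\,\hat\mu^2+2\hat Y\in\Lambda[T],\qquad
E=(1+\lambda\hat\nu)^2+\lambda^2\hat\mu^2\Phi+4\hat J\in\cA,\\
u=(1+2\gamma\hat q)\,E\in\cA[\hat q].
\end{gather*}
By the choice of $\hat\mu$ and $\hat Y$,
\begin{equation}\label{gammavals}
\gamma(T_i)=0\ \text{ for }i>b,\qquad\gamma(T_i')=1\ \text{ for }i>c .
\end{equation}
Writing $\sqrt\Delta=1+2\hat q$, we have $1+2\gamma\hat q=1-\gamma+\gamma\sqrt\Delta$. The norm of this element to $\cA$ is
\[
\Gamma=(1-\gamma)^2-\gamma^2\Delta .
\]
Each of $\Delta$, $\Gamma$, $E$ and $u$ is congruent to $1$ modulo $\lambda$.

\begin{lem}\label{keylem}
We have $u=V^2+4\Theta$, where $V\in1+\lambda\cA[\hat q]$, and where $\Theta\in\cA[\hat q]$ is a lift of $\theta$.
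\end{lem}

\begin{proof}
Let $\xi=1+\lambda\hat\mu\hat q$, $\eta=1+\lambda\hat\nu$ and $\Psi=\lambda^2\hat\mu^2\Phi$. Since $\hat q^2=\Phi-\hat q$,
\[
\xi^2-\Psi=1+(2\lambda\hat\mu-\lambda^2\hat\mu^2)\,\hat q .
\]
Hence $u=(\xi^2-\Psi+4\hat Y\hat q)(\eta^2+\Psi+4\hat J)$, and $\xi^2-\Psi-\eta^2\equiv-\lambda^2(\hat\mu^2\hat q+\hat\nu^2)$ modulo $2\lambda$. Therefore, modulo $4\lambda$,
\begin{align*}
u&\equiv(\xi\eta)^2+\Psi\,(\xi^2-\Psi-\eta^2)+4\hat Y\hat q+4\hat J\\
&\equiv(\xi\eta)^2+4\bigl(\hat\mu^2\Phi\,(\hat\mu^2\hat q+\hat\nu^2)+\hat Y\hat q+\hat J\bigr).
\end{align*}
Take $V=\xi\eta$.
\end{proof}

\section{Main Theorem}

It remains to give $\varpi$ a value, and to check the hypotheses of Lemma~\ref{critlem}.

\subsection{Specialization}

For a positive integer $n$, let $R=R_0[\pi]$, where $\pi^n=\lambda$. Let $\cK$ and $v$ be as in Subsection~\ref{diffss}, with $v(\pi)=1$, and extend $v$ to an algebraic closure $\cK^{\mathrm{alg}}$. The substitution $\varpi\mapsto\pi$ defines a homomorphism $\cA\to\cK$, which we extend to a homomorphism $\cA[\hat q]\to\cK^{\mathrm{alg}}$. We denote elements and their images by the same letters.

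\begin{lem}\label{speclem}
Each element of $\lambda\cA[\hat q]$ has positive valuation for all sufficiently large $n$. Moreover, for all sufficiently large $n$, the $T_i$ and $T_i'$ are $f+1$ distinct points of the disc.
\end{lem}

\begin{proof}
Since $v(\hat P)=0$, elements of $R_0[[\varpi]][T,\hat P^{-1}]$ have non-negative valuation. Any element of $\cA$ is carried into this ring by a power of $\varpi$, so its valuation has a lower bound independent of $n$. As $v(\hat q)\ge\min\{0,v(\Phi)\}$, the same is true of any element of $\cA[\hat q]$. The first claim follows because $v(\lambda)=n$.

In particular, the $T_i'$ lie in the disc for large $n$, as the $T_i$ do for all $n$. An element of $\Lambda$ that is non-zero modulo $\lambda$ is the product of a unit of $\Lambda$ and an element of $1+\lambda\Lambda$, so its image is non-zero for large $n$. Apply this to $(T_i-T_i')/4=\hat\alpha_i$ and, for $i\ne j$, to $T_i-T_j$, $T_i-T_j'$ and $T_i'-T_j'$.
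\end{proof}

Let $\cM=\cK[\sqrt\Delta]$ and $\cN=\cM[\sqrt u]$. Since $u$ has norm $\Gamma E^2$, the field $\cL=\cN[\sqrt\Gamma]$ is Galois over $\cK$, of degree at most eight.

\begin{prop}\label{resprop}
For all sufficiently large $n$, the extension $\cL|\cK$ has degree eight and residue extension $L|K$, and $\cN$ is a non-normal quartic subfield.
\end{prop}

\begin{proof}
Independently of $n$, choose lifts $\hat w,\hat\psi\in\cA[\hat q]$ of $w$ and $\psi$, and lifts $\hat F,\hat G,\hat H\in R_0[[\varpi]][T,\hat P^{-1}]$ of $\widetilde F$, $\widetilde G$ and $\widetilde H$. The last three have residues $F$, $G$ and $H$ at $v$. For large $n$, the residue of $V$ is $1$, and we may define $q'$ and $r'$ by
\[
1+2q'=(1+2\hat w)\sqrt\Delta,\qquad 1+2r'=(1+2\hat\psi)\sqrt u/V .
\]
Here $q'=\hat q+\hat w+2\hat w\hat q$ is a lift of $q_1+w$. Squaring, and using Lemma~\ref{keylem}, we find
\[
\wp(q')=\Phi+\wp(\hat w)\,\Delta,\qquad V^2\,\wp(r')=\Theta+\wp(\hat\psi)\,u .
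\]
The right-hand sides are lifts of $F_1+\wp(w)=\widetilde F$ and, by~\eqref{normal}, of $\widetilde G\,(q_1+w)+\widetilde H$. They therefore differ from $\hat F$ and from $\hat Gq'+\hat H$, respectively, by fixed elements of $\lambda\cA[\hat q]$. By Lemma~\ref{speclem}, for large $n$ first $q'$ and then $r'$ is integral at $v$, and their residues $q$ and $r$ satisfy
\[
\wp(q)=F,\qquad\wp(r)=Gq+H .
\]

The residue field of the Galois closure of $\cN|\cK$ is normal over $K$ and contains $q$ and $r$. By Proposition~\ref{eqprop}, it contains a copy of $L$, which has degree eight. Since this Galois closure lies in $\cL$, it equals $\cL$, and it has degree eight and residue field $L$. Finally, $\cN$ is a tower of two extensions of degree at most two with Galois closure of degree eight, so it is quartic and not normal.
\end{proof}

\subsection{Counting Branch Points}

Fix $n$ so large that the conclusion of Proposition~\ref{resprop} holds, that the $T_i$ and $T_i'$ are distinct points of the disc, and that $\Delta$, $\Gamma$ and $E$ have residue $1$ at $v$. Lemma~\ref{zerolem} then applies to $\Gamma$, $\Gamma/\Delta$ and $E$.

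\begin{prop}\label{countprop}
The following statements hold.
\begin{enumerate}
\item $\delta(\cM|\cK)=f+1$.
\item $\delta(\cK[\sqrt\Gamma]\,|\,\cK)\le g+1$.
\item $\delta(\cK[\sqrt{\Gamma/\Delta}]\,|\,\cK)\le d+1$.
\item $\delta(\cN|\cM)\le f+2g+2e+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We count zeros and poles with multiplicity, and only in or above the disc. The branch points of $\cM|\cK$ are the $T_i$ and the $T_i'$, which gives (1).

The poles of $\Gamma=(1-\gamma)^2-\gamma^2\Delta$ are simple, and by~\eqref{gammavals} they lie among $T_0,\dots,T_b$. So $\Gamma$ has at most $b+1$ poles, and equally many zeros. This gives (2). Likewise, the poles of $\Gamma/\Delta=(1-\gamma)^2\Delta^{-1}-\gamma^2$ are simple and lie among $T_0',\dots,T_c'$, which gives (3).

For (4), consider the two factors of $u$. The function $\sqrt\Delta$ has a simple pole at the one point above each $T_i$, and no other pole. By~\eqref{gammavals}, the factor $1-\gamma+\gamma\sqrt\Delta$ thus has at most $b+1$ poles. It has equally many zeros, because this is true of its norm $\Gamma$. So it has odd order at no more than $g+1$ points.

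The factor $E$ has poles of order at most $e+1$ at $T_0$, at most $2$ at $T_1,\dots,T_b$, and at most $1$ at $T_{b+1},\dots,T_a$, and it has no other pole. It therefore has at most $a+b+e+1$ zeros. Its poles are branch points of $\cM|\cK$, so above them its order is even. Hence, as an element of $\cM$, it has odd order at no more than $2(a+b+e+1)=f+g+2e$ points. Adding the two bounds gives (4).
\end{proof}

\subsection{Proof of Main Theorem}

\begin{thm}[Weaver]\label{mainthm}
Every $D_4$-extension $L|K$ of complete discrete valuation fields of characteristic two with algebraically closed residue field lifts to characteristic zero. In other words, $D_4$ is a local Oort group for the prime $2$.
\end{thm}

\begin{proof}
Identify $K$ with $k((t))$, and construct $\cL|\cK$ as above. By Proposition~\ref{resprop} and Lemma~\ref{critlem}, it is a $D_4$-extension with residue extension $L|K$. Since $\cL=\cK[\sqrt\Delta,\sqrt\Gamma,\sqrt u]$ has degree eight, its quadratic subfields are $\cM$, $\cK[\sqrt\Gamma]$ and $\cK[\sqrt{\Gamma/\Delta}]$. Formula~\eqref{cdf} and Propositions~\ref{countprop} and~\ref{eqprop} now give
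\[
\delta(\cL|\cK)\le3(f+1)+(g+1)+(d+1)+2(f+2g+2e+1)=\delta(L|K).
\]
By Lemma~\ref{critlem}, $L|K$ lifts.
\end{proof}

Theorem 2.1 in~\cite{CGH17} states that a cyclic-by-$p$ group, in particular a $p$-group, is an Oort group exactly when it is a local Oort group. As in~\cite{Wea17}, we obtain the global statement.

\begin{cor}
Every faithful action of $D_4$ on a smooth proper curve over an algebraically closed field of characteristic two lifts to characteristic zero.
\end{cor}

\begin{remark}
The lift is defined over $W(k)[(1+\sqrt{-1})^{1/n}]$, where $n$ depends on the extension; we have not tried to bound it. The supersimple extensions of~\cite{Bre08} are those with $f=g=1$. For them $a=0$, no pole is split, and all coefficients may be chosen in $k$ and lifted to $R_0$. One may then take $n=1$.
\end{remark}

\end{document}
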